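\documentclass[aps,pra,amsmath,amssymb,twocolumn]{revtex4-1}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Optimal optical pumping of heteronuclear spin singlet order in liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A heteronuclear pair of spins-1/2 acquires singlet order when its proton is polarized by optically pumped nitrogen-vacancy (NV) centers and the magnetic field is then removed. This route yields one third of the proton polarization, and it has not been known how much the same pump could deliver under the best control. Here we solve this problem in two regimes. For independently relaxing nuclei with $T_2\le T_1$, we find the exact optimum over all pulse sequences, at every pumping time and for arbitrarily strong polarization. Repeated exchange of the two polarizations reaches it, and improves on the earlier route by up to a factor of two at small polarization and three at large polarization. When dipolar relaxation within the pair dominates and the pump works at microtesla fields, a static field improves on that route by the unbounded factor $\sqrt{T_S/8T_1}$, where $T_S$ is the singlet lifetime. We prove that this gain, including its constant, is asymptotically optimal.
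\end{abstract}
\maketitle

\section{Introduction}

Singlet order is immune to the dipolar coupling within a spin pair, and it can therefore hold hyperpolarization well beyond $T_1$~\cite{Carravetta2004,Levitt2012}. Heteronuclear pairs share this protection near zero field~\cite{Emondts}, where their singlet order has been enhanced photochemically~\cite{Sheberstov}. Yang, Zhou and Chen~\cite{Yang} proposed to hyperpolarize it in $^{13}$C-labeled formic acid with NV centers in nanodiamonds. The proton is first polarized to $p_H$ by resonance-inclined transfer~\cite{Chen2016}, and the field is then lowered adiabatically. They obtain singlet order of magnitude $p_H/3$, estimated at $0.2\%$.

Once the pump is off, no unitary conversion can improve on $p_H/3$~\cite{Sorensen,Levitt2016}. More is possible if the spins are controlled while they are pumped, as in heat-bath algorithmic cooling~\cite{Schulman}. The exact limits of that method assume storage spins that do not relax~\cite{Briones}, and finite lifetimes have been treated for particular sequences~\cite{Brassard}. For a relaxing $^{13}$C-$^1$H pair, Li \emph{et al.}~\cite{Li} gave inner and outer approximations of the reachable states, with a gap between them. Malvetti~\cite{Malvetti} solved time-optimal cooling of a pair in which only one spin is damped, at zero temperature. Rodin \emph{et al.}~\cite{Rodin} used the singlet itself for storage. Their scheme exceeds the unitary limit by at most $3/2$, however long the singlet lives, and they noted that the limits of such cooling are unknown.

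In this article, we determine the largest singlet order that a given source of spin polarization can produce. For independently relaxing nuclei the answer is Eq.~(\ref{main}), which applies to the NV cell of Ref.~\cite{Yang}. The exchange steps that reach it are familiar from algorithmic cooling. What is new is the exact optimum with both nuclei relaxing, and the proof that no other control exceeds it. For dominant dipolar relaxation the answer is Eq.~(\ref{sqrtlaw}). There the singlet order can exceed by any factor the proton polarization that the same pump sustains at high field. Chemical sources of singlet order, such as parahydrogen, are outside our scope.

\section{Spin polarization build-up}

The solution flows through a hydrogel containing illuminated nanodiamonds at $B=0.36$~T~\cite{Yang,Chen2016}. The NV centers act on the diffusing nuclei as a Markovian bath. Together with other relaxation, they drive the polarization of nucleus $i=H,C$ towards $P_i$ at a rate $R_i$. We treat the fluctuating fields at the two nuclei as independent and write
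\begin{align}
\dot\rho&=-i[H(t),\rho]+\mathcal D(\rho)+\mathcal N_t(\rho),\label{master}\\
\mathcal D(\rho)&=R_H(\tau_{P_H}\otimes\rho_C-\rho)+R_C(\rho_H\otimes\tau_{P_C}-\rho).\nonumber
\end{align}
Here $\tau_p=(1+p\sigma_z)/2$, and $\rho_H,\rho_C$ are the reduced states. The term $\mathcal D$ gives Bloch equations with $T_1=T_2=1/R_i$. The Hamiltonian $H(t)$ contains the scalar coupling $J=220$~Hz and arbitrary controls, including instantaneous pulses. The term $\mathcal N_t$ is any Lindblad generator that is unital, $\mathcal N_t(1)=0$. It accounts for extra dephasing ($T_2<T_1$) and for dipolar relaxation within the pair. Both $H(t)$ and $\mathcal N_t$ are piecewise continuous.

Thermal polarization is neglected, so $\rho(0)=1/4$. Storage outside the cell is then a unital operation, and $t$ counts only the time spent inside. The proton couples more strongly to its surroundings, and we assume
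\begin{equation}
R_H\ge R_C,\qquad P_H\ge P_C\ge0 .
\label{order}
\end{equation}
We use the abbreviations
\begin{equation}
k=\frac{R_H+R_C}{2},\quad \mu=\frac{R_H-R_C}{2},
\end{equation}
and $s_\pm=R_HP_H\pm R_CP_C$.

Without control the proton saturates while the carbon stays almost unused. We therefore interrupt the pumping by the exchange
\begin{equation}
U_{\rm ex}=\exp\Big[-\frac{i\pi}{4}\big(\sigma_x^H\sigma_x^C+\sigma_y^H\sigma_y^C\big)\Big],
\end{equation}
which turns $\tau_x\otimes\tau_y$ into $\tau_y\otimes\tau_x$. It needs $90^\circ$ pulses and two free evolutions of length $1/2J$, or $4.5$~ms in total. We treat it as instantaneous because $J\gg R_H$.

With no noise other than dephasing, the state remains a product with polarizations $x$ and $y$. Each of them obeys
\begin{equation}
\dot x=R_i(P_i-x),
\label{classical}
\end{equation}
where $i$ is the nucleus that currently carries it. To optimize the exchange times, let $\mu>0$ and put
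\begin{equation}
x_*=\frac{s_-}{2\mu},\qquad \eta=\frac{R_HR_C(P_H-P_C)}{2\mu}.
\end{equation}
Both are nonnegative by Eq.~(\ref{order}). For either nucleus $R_iP_i=R_ix_*-\eta$, and hence
\begin{equation}
x_*-x(t)=x_*E_x(0)+\eta\int_0^tE_x(t')\,dt'.
\end{equation}
Here $E_x(t')=\exp(-\int_{t'}^tR_{i}\,dt'')$ is evaluated along the history of $x$. The same formula holds for $y$. The two polarizations are always on different nuclei, so $E_xE_y=e^{-2k(t-t')}$ and $E_x+E_y\ge2e^{-k(t-t')}$. Using $kx_*-\eta=s_+/2$, we obtain
\begin{equation}
\frac{x+y}{2}\le a(t)\equiv\frac{s_+}{2k}\big(1-e^{-kt}\big).
\label{a}
\end{equation}
For $\mu=0$ this follows, with equality, by adding the two equations (\ref{classical}).

If the exchange is repeated at intervals $\Delta t$, then $|\ln(E_x/E_y)|\le2\mu\Delta t$. Thus $x$ and $y$ both tend to $a(t)$ as $\Delta t\to0$. For $\mu=0$ the same limit holds because the source of $x-y$ alternates in sign.

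\section{Singlet order generation}

When the sample leaves the cell, a $\pi$ pulse on the carbon moves the largest population to $|\!\uparrow_H\downarrow_C\rangle$. As in Refs.~\cite{Emondts,Yang}, this state passes into the singlet $|S_0\rangle$ when the field is lowered adiabatically to zero. The singlet population is then $n_S=(1+x)(1+y)/4$. Singlet order is its excess over the mean triplet population,
\begin{equation}
p_S=\frac{4n_S-1}{3}=\frac{x+y+xy}{3}.
\end{equation}
Frequent exchange therefore gives
\begin{equation}
p_S^{\max}(t)=\frac{2a(t)+a(t)^2}{3}.
\label{main}
\end{equation}
In Sec.~\ref{sec:bound} we prove that $|p_S|\le p_S^{\max}(t)$ for every $H(t)$ and $\mathcal N_t$.

For a pump selective to the proton ($P_C=0$), the scheme of Ref.~\cite{Yang} saturates at $P_H/3$. The optimum exceeds this by the factor
\begin{equation}
\frac{2+a(\infty)}{1+R_C/R_H}.
\end{equation}
For $R_C\ll R_H$ the factor is two at small polarization and three at full polarization, where the pair approaches a pure singlet.

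As an illustration, take the build-up rate $R_HP_H=0.6\%$ per second estimated in Ref.~\cite{Yang}, and $R_H=1$~s$^{-1}$ as assumed for the hydrogel in Ref.~\cite{Chen2016}. We set $P_C=0$ and $R_C=0.1R_H$, a ratio of the order of $(\gamma_C/\gamma_H)^2$. The saturated singlet order then rises from $0.20\%$ to $0.36\%$. Saturation takes a few times $1/k=1.8$~s, and after only 1~s the gain is 1.2.

The exchanges need not be very frequent. In the periodic regime, Eq.~(\ref{classical}) gives just before an exchange
\begin{equation}
x+y=P_H\frac{(1-e^{-R_H\Delta t})(1+e^{-R_C\Delta t})}{1-e^{-2k\Delta t}}.
\end{equation}
For $\Delta t=0.5$~s this is $99.8\%$ of $2a(\infty)$.

Dipolar relaxation within the pair leaves the upper bound valid but lowers the yield. Let $R_D$ be its auto-relaxation rate for fast tumbling. To first order in $P_i$, the Solomon equations~\cite{Solomon} for $d=p_H-p_C$ and $\Sigma=p_H+p_C$ read
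\begin{align}
\dot d&=s_--(k+R_D/2)\,d-\mu\Sigma,\nonumber\\
\dot\Sigma&=s_+-(k+3R_D/2)\,\Sigma-\mu d.
\label{solomon}
\end{align}
The scheme of Ref.~\cite{Yang} gives $|p_S|=d/3$, which saturates at
\begin{equation}
p_S^{0}=\frac{\tilde s}{3\tilde R},
\label{baseline}
\end{equation}
where
\begin{align}
\tilde s&=s_--\frac{\mu s_+}{k+3R_D/2},\nonumber\\
\tilde R&=k+\frac{R_D}{2}-\frac{\mu^2}{k+3R_D/2}.
\end{align}
It is now better to exchange $|\!\uparrow\uparrow\rangle$ with $|\!\downarrow\downarrow\rangle$ and to omit the final $\pi$ pulse. This exchange keeps $d$ and reverses $\Sigma$, so its frequent use gives $p_S=s_-/(3k+3R_D/2)$. The lifetimes measured for formic acid~\cite{Emondts} correspond to $R_D\approx0.05$~s$^{-1}$. Our example then gives $0.35\%$, against $p_S^0=0.22\%$. This is within $5\%$ of the bound (\ref{main}).

\section{Singlet order under arbitrary control}
\label{sec:bound}

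A general control creates coherences and entanglement, and we must show that these do not help. As in Refs.~\cite{Sklarz,Malvetti}, we follow the spectrum of the state.

Let $K(t)$ be the closure of the set of pairs $(x,y)$, in either order, that finitely many exchanges produce at time $t$. Let $\mathcal C(t)$ be the convex hull of all states
\begin{equation}
\varrho=U(\tau_x\otimes\tau_y)U^\dagger=\tfrac14(1+xQ_1)(1+yQ_2),
\label{generators}
\end{equation}
with $(x,y)\in K(t)$ and $U$ unitary. Here $Q_1=U\sigma_z^HU^\dagger$ and $Q_2=U\sigma_z^CU^\dagger$, and we may take $1\ge x\ge y\ge0$. We will show that $\rho(t)\in\mathcal C(t)$.

We first compare the true dissipation of a state (\ref{generators}) with two exchange histories. Let $\varrho^+(h)$ be obtained by keeping $U$ fixed and evolving Eq.~(\ref{classical}) for a time $h$, with $x$ on the proton and $y$ on the carbon. Let $\varrho^-(h)$ use the opposite assignment. Both states lie in $\mathcal C(t+h)$. Suppose that $A$ is Hermitian and that $\varrho$ maximizes $\tr(A\varrho)$ among its unitary rotations. We claim that
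\begin{equation}
\tr[A\,\mathcal D(\varrho)]\le\max_\pm\frac{d}{dh}\tr[A\varrho^\pm(h)]\Big|_{h=0}
\label{key}
\end{equation}
for a suitable choice of $U$ in Eq.~(\ref{generators}).

Stationarity under rotations implies $[A,\varrho]=0$. Permuting common eigenvectors shows that the two spectra are ordered in the same way. We can therefore choose $U$ so that
\begin{equation}
A=\alpha_0+\alpha_1\Pi_++\alpha_2Q_1-\alpha_3\Pi_-,
\end{equation}
with $\alpha_1,\alpha_2,\alpha_3\ge0$. Here $\Pi_\pm$ projects onto the vector with $Q_1=Q_2=\pm1$.

For unit vectors $\mathbf n,\mathbf n'$, let $q_H$, $q_C$ and $q_{HC}$ be the coefficients of $\mathbf n\cdot\boldsymbol\sigma^H$, $\mathbf n'\cdot\boldsymbol\sigma^C$ and their product in the Pauli expansion of $Q_1$. In the corresponding product basis, the diagonal elements of $Q_1$ are $eq_H+e'q_C+ee'q_{HC}$ with $e,e'=\pm1$. They lie in $[-1,1]$, so
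\begin{equation}
|q_H|+|q_C|+|q_{HC}|\le1.
\label{l1}
\end{equation}
Put $u=\max_{\mathbf n}q_H$. Then $|q_H|\le u$ and $|q_C|\le1-u$ for all directions.

Now let $\omega$ be a product state with Bloch vectors $p\mathbf n$ and $p'\mathbf n'$. By Eq.~(\ref{l1}),
\begin{align}
\tr(Q_1\omega)&\le pp'+p(1-p')|q_H|+p'(1-p)|q_C|\nonumber\\
&\le up+(1-u)p'.
\end{align}
The extreme eigenvalues of $\omega$ are $(1\pm p)(1\pm p')/4$. Hence $\tr(A\omega)\le f_u(p,p')$, where
\begin{align}
f_u(p,p')={}&\alpha_0+\frac{\alpha_1}{4}(1+p)(1+p')\nonumber\\
&+\alpha_2[up+(1-u)p']\nonumber\\
&-\frac{\alpha_3}{4}(1-p)(1-p').
\end{align}
This function is nondecreasing in $p$ and $p'$ on $[0,1]$.

The same number $u$ limits the reduced states of $\varrho$. Write
\begin{equation}
4\varrho=1-xy+(x-y)Q_1+yW,
\end{equation}
where $W=Q_1+Q_2+xQ_1Q_2+x$. The eigenvalues of $W$ are $2+2x$, $0$, $0$ and $2x-2$, so its trace norm is 4. The Bloch lengths of $\varrho_H$ and $\varrho_C$ are therefore at most
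\begin{equation}
b_H=y+u(x-y),\qquad b_C=y+(1-u)(x-y).
\end{equation}
Applying the bound on $\tr(A\omega)$ to the two product states in $\mathcal D(\varrho)$ gives
\begin{align}
\tr[A\,\mathcal D(\varrho)]&\le\Phi(u)-2k\tr(A\varrho),\nonumber\\
\Phi(u)&=R_Hf_u(P_H,b_C)+R_Cf_u(b_H,P_C).
\end{align}
The function $\Phi$ is quadratic in $u$, with leading coefficient $2k\alpha_2(x-y)\ge0$. Its maximum on $[0,1]$ is thus at an endpoint.

We have $f_1(x,y)=\tr(A\varrho)$ and $f_0(p,p')=f_1(p',p)$, and $f_1$ is affine in each argument. It follows that
\begin{align}
\Phi(1)-2kf_1&=R_H(P_H-x)\partial_xf_1+R_C(P_C-y)\partial_yf_1,\nonumber\\
\Phi(0)-2kf_1&=R_C(P_C-x)\partial_xf_1+R_H(P_H-y)\partial_yf_1,
\end{align}
with $f_1$ evaluated at $(x,y)$. These are the two derivatives in Eq.~(\ref{key}), which is now proved.

Next let $\ell(t)$ be the Hilbert--Schmidt distance from $\rho(t)$ to $\mathcal C(t)$. This set is compact and convex. It varies continuously with $t$, because the velocities in Eq.~(\ref{classical}) are bounded. Let $\bar\rho$ be its nearest point to $\rho$, and put $A=\rho-\bar\rho$. Then $\bar\rho$ maximizes the overlap with $A$ in $\mathcal C(t)$. It is a finite mixture of states (\ref{generators}), each of which attains the same maximum, so Eq.~(\ref{key}) applies to each of them. Evolving each with its better assignment gives a curve $\bar\rho(h)\in\mathcal C(t+h)$, whose initial velocity $v$ satisfies $\tr[A\,\mathcal D(\bar\rho)]\le\tr(Av)$.

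By Uhlmann's theorem, the output of a unital channel is a mixture of unitary rotations of its input~\cite{Alberti}. The Hamiltonian and $\mathcal N_t$ therefore keep $\bar\rho$ inside $\mathcal C(t)$ and cannot increase its overlap with $A$. Writing $\mathcal L$ for the full generator in Eq.~(\ref{master}), we get $\tr[A\mathcal L(\bar\rho)]\le\tr(Av)$. Comparing $\rho(t+h)$ with $\bar\rho(h)$ gives
\begin{align}
\ell(t+h)^2&\le\ell(t)^2+2h\tr[A(\mathcal L(\rho)-v)]+o(h)\nonumber\\
&\le\ell(t)^2+2h\tr[A\mathcal L(A)]+o(h)\nonumber\\
&\le(1+2h\|\mathcal L\|)\,\ell(t)^2+o(h).
\end{align}
Since $\ell(0)=0$, Gronwall's inequality gives $\ell(t)=0$. Instantaneous pulses and storage intervals are unital and also preserve $\mathcal C(t)$.

The singlet population is thus an average of numbers between $(1-x)(1-y)/4$ and $(1+x)(1+y)/4$, with $(x,y)\in K(t)$. Together with Eq.~(\ref{a}) and $xy\le(x+y)^2/4$, this yields
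\begin{equation}
-\frac{2a(t)}{3}\le p_S\le\frac{2a(t)+a(t)^2}{3}.
\end{equation}
This proves that Eq.~(\ref{main}) is optimal.

\section{Singlet order build-up at microtesla fields}

We now turn to the opposite regime, in which $R_D$ is much larger than $R_S=R_H+R_C$. The lifetimes of singlet order and of triplet magnetization are $T_S=1/R_S$ and $T_1\simeq2/(3R_D)$. Equation~(\ref{baseline}) reduces to $p_S^0=2s_-/(3R_D)$, which does not profit from the long $T_S$ at all.

At exactly zero field the singlet is protected, but it carries no magnetization and cannot be pumped. A weak field mixes it with $|T_0\rangle$ by a small angle. The pumping then grows linearly with this angle, while the dipolar loss grows only quadratically. This is the origin of the gain.

We work to first order in $P_i$ and write $\rho=(1+\delta)/4$. Equation~(\ref{master}) becomes
\begin{equation}
\dot\delta=-i[H(t),\delta]-(\Gamma_0+\Gamma_D)\delta+F,
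\label{linear}
\end{equation}
with $F=R_HP_H\sigma_z^H+R_CP_C\sigma_z^C$. The local relaxation $\Gamma_0$ damps $\boldsymbol\sigma^i$ at the rate $R_i$ and all two-spin operators at the rate $R_S$. For fast isotropic tumbling, the dipolar relaxation $\Gamma_D$ has the following standard eigenvalues~\cite{Solomon,Carravetta2005}:
\begin{equation}
\begin{array}{ll}
0 & \text{on }\boldsymbol\sigma^H\cdot\boldsymbol\sigma^C,\\
R_D/2 & \text{on }\boldsymbol\sigma^H-\boldsymbol\sigma^C\text{ and }\boldsymbol\sigma^H\times\boldsymbol\sigma^C,\\
9R_D/10 & \text{on the rank-two operators},\\
3R_D/2 & \text{on }\boldsymbol\sigma^H+\boldsymbol\sigma^C.
\end{array}
\label{rates}
\end{equation}

Consider a static field along $z$, so that
\begin{equation}
H=\omega_J\,\mathbf I_H\cdot\mathbf I_C-B(\gamma_HI^z_H+\gamma_CI^z_C).
\end{equation}
Here $\omega_J=2\pi J$, and we put $\Delta=(\gamma_H-\gamma_C)B$. The motion closes on
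\begin{align}
\delta={}&\tfrac d2(\sigma_z^H-\sigma_z^C)+\tfrac\Sigma2(\sigma_z^H+\sigma_z^C)-c\,\sigma_z^H\sigma_z^C\nonumber\\
&-\tfrac f2(\sigma_x^H\sigma_x^C+\sigma_y^H\sigma_y^C)+\tfrac g2(\sigma_y^H\sigma_x^C-\sigma_x^H\sigma_y^C),
\end{align}
for which $p_S=(c+f)/3$. Equations~(\ref{solomon}) still hold once $\omega_Jg$ is added to $\dot d$. The other equations are
\begin{align}
\dot g&=\Delta f-\omega_Jd-R_g\,g,\nonumber\\
\dot f&=-\Delta g-R_Sf-\tfrac{3}{10}R_D(f-2c),\nonumber\\
\dot c&=-R_Sc+\tfrac{3}{10}R_D(f-2c),
\end{align}
with $R_g=R_S+R_D/2$.

The steady state is attracting because $\Gamma_0+\Gamma_D$ is positive definite. It satisfies $c=\chi f$ with $\chi=3R_D/(10R_S+6R_D)$, as well as $\Delta g=-(1+\chi)R_Sf$ and $\tilde Rd=\tilde s+\omega_Jg$. Substituting these into $\dot g=0$ gives
\begin{equation}
p_S=\frac{(1+\chi)\,\tilde s\,\omega_J\Delta/3}{\tilde R\Delta^2+(1+\chi)R_S(\omega_J^2+\tilde RR_g)}.
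\end{equation}
This has the form of Bloch's saturated dispersion line~\cite{Bloch}, with singlet order in the role of a very long-lived transverse magnetization. For $\omega_J\gg R_D,R_S$, the maximum is
\begin{equation}
p_S=\frac{\tilde s}{6}\sqrt{\frac{1+\chi}{\tilde RR_S}}\quad\text{at}\quad\Delta=\omega_J\sqrt{\frac{(1+\chi)R_S}{\tilde R}}.
\label{static}
\end{equation}
Now let $R_S/R_D\to0$, with $s_->0$ and $s_+/s_-$ fixed. Then
\begin{equation}
p_S\simeq\frac{s_-}{\sqrt{12R_DR_S}}\simeq p_S^0\sqrt{\frac{T_S}{8T_1}}.
\label{sqrtlaw}
\end{equation}

No time-dependent control improves on Eq.~(\ref{sqrtlaw}) in this limit. The purity argument of Ref.~\cite{Li} gives too large a constant here, because it also counts order that stays within the triplet. We therefore combine the purity with the extreme eigenvalue.

Define $\langle X,Y\rangle=\tr(XY)/4$ and $|X|^2=\langle X,X\rangle$, and let $\|X\|$ be the operator norm. A traceless Hermitian $X$ obeys $\|X\|^2\le3|X|^2$. For fixed $0<\epsilon<1$, set
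\begin{equation}
V=\frac{1-\epsilon}{3}\|\delta\|^2+\epsilon|\delta|^2.
\end{equation}
Hamiltonian evolution does not change $V$. Since $3p_S=\langle S_0|\delta|S_0\rangle$, we have $3p_S^2\le V\le|\delta|^2$. We show that, for sufficiently small $R_S/R_D$, the function $V$ decreases whenever it exceeds
\begin{equation}
V_*=\frac{1}{4R_DR_S}\Big(\frac{s_-^2}{1-4\epsilon/5}+\epsilon s_+^2\Big).
\end{equation}
Note that $V>V_*$ implies $|F|/|\delta|=O(\sqrt{R_DR_S})$.

Decompose $\delta=\delta_S+\delta_A+\delta_T$ orthogonally. Here $\delta_S=N(4\Pi_S-1)$, with $\Pi_S$ the singlet projector. The part $\delta_A$ contains the singlet--triplet coherences, and $\delta_T$ is traceless within the triplet. By Eq.~(\ref{rates}), $\Gamma_D$ preserves these three subspaces. It equals $0$ on the first, equals $R_D/2$ on the second, and is at least $9R_D/10$ on the third. The source has components $|F_A|^2=s_-^2/2$ and $|F_T|^2=s_+^2/2$, and $F_S=0$. Put $\delta_\perp=\delta_A+\delta_T$, and let $\kappa>0$ be a small constant to be chosen below.

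Suppose first that $|\delta_\perp|\ge\kappa|\delta|$. The source-free evolution is unital and cannot increase $\|\delta\|$. The upper right derivative of $V$ therefore obeys
\begin{equation}
\tfrac12\dot V\le|F||\delta|-\tfrac12\epsilon\kappa^2R_D|\delta|^2.
\end{equation}
This is negative for $V>V_*$ once $R_S/R_D$ is small enough.

Suppose next that $|\delta_\perp|<\kappa|\delta|$. The eigenvalues of $\delta_S$ are $3N,-N,-N,-N$. For small $\kappa$, the eigenvalue $\Lambda$ of $\delta$ with the largest modulus is therefore simple. Perturbation theory gives for it and for its projector
\begin{align}
\Lambda&=3N+O(|\delta_\perp|^2/|\delta|),\nonumber\\
\Pi&=\Pi_S+\frac{\delta_A}{4N}+O(|\delta_\perp|^2/|\delta|^2).
\end{align}
The gradient of $\Lambda^2/6$ among traceless operators is $\Lambda(4\Pi-1)/3$. Hence
\begin{equation}
\tfrac12\nabla V=\delta_S+\delta_A+\epsilon\delta_T+O(|\delta_\perp|^2/|\delta|).
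\end{equation}
We take the inner product with $F-(\Gamma_0+\Gamma_D)\delta$. The map $\Gamma_0$ is self-adjoint with norm $R_S$, and $\Gamma_0\delta_S=R_S\delta_S$. This gives
\begin{align}
\tfrac12\dot V\le{}&-R_S|\delta|^2+|F_A||\delta_A|-\tfrac12R_D|\delta_A|^2\nonumber\\
&+\epsilon\big(|F_T||\delta_T|-\tfrac9{10}R_D|\delta_T|^2\big)+\zeta|\delta_\perp|^2.
\end{align}
Here $\zeta=C(|F|/|\delta|+R_S+\kappa R_D)$ collects the remainders, and $C$ is a numerical constant. We choose first $\kappa$ and then $R_S/R_D$ so small that $\zeta\le2\epsilon R_D/5$. Maximizing over $|\delta_A|$ and $|\delta_T|$, and using $V\le|\delta|^2$, we find
\begin{equation}
\tfrac12\dot V\le-R_S(V-V_*).
\end{equation}

Since $V(0)=0$, the two cases show that $3p_S^2\le V_*$ at all times and for every $H(t)$. As $\epsilon$ was arbitrary, Eq.~(\ref{sqrtlaw}) is the asymptotic optimum. Additional unital noise does not affect this bound, because $V$ is convex and unitarily invariant.

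For example, take $R_H=R_C$, $P_C=0$ and $R_D=100R_S$, so that $T_S/T_1\approx150$. For a $^{13}$C-$^1$H pair with $J=220$~Hz, Eq.~(\ref{static}) gives $p_S=4.3\,p_S^0$ at $B=1.2~\mu$T. This is more than twice the proton polarization that the same pump sustains at high field.

Two conditions limit the use of this result. First, the pump must work at microtesla fields. Cross-relaxation from optically pumped xenon~\cite{Navon} needs no resonance and is a candidate. The resonance-inclined NV transfer relies on a large nuclear Larmor frequency and is not suitable. Second, the gain requires $T_S/T_1\gtrsim8$, whereas the ratio measured for formic acid is about three~\cite{Emondts}. For that molecule in the NV cell, the relevant improvement is the exchange scheme.

\section{Conclusion}

We have determined how much heteronuclear singlet order a given spin pump can produce. For independently relaxing nuclei, the exact optimum is $(2a+a^2)/3$, and repeated polarization exchange reaches it. For illustrative parameters of the room-temperature NV cell, this raises the saturated singlet order of formic acid from $0.20\%$ to $0.36\%$, and no control of the pair can raise it further. When dipolar relaxation dominates and the pump works near zero field, the optimal gain grows as $\sqrt{T_S/8T_1}$ and needs only a static microtesla field. The exact optimum between these two regimes remains open.

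\end{document}
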